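# Equilibria with gross substitutes and imperfect transfers, by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Balkanski, En and Faenza states that a competitive equilibrium can be computed in polynomial time when buyers have gross substitutes valuations and pay buyer-specific piecewise linear functions of the listed prices. We give a short proof that uses only the definition of gross substitutes and linear programming. The algorithm runs the Kelso–Crawford auction on a coarse price grid, bisects the cell in which each price stopped, and repeats. A counting argument shows that every round makes progress on some item. One linear program then gives exact prices. With more precision, the same algorithm finds the lowest equilibrium prices.

## 1. Introduction

### The model

There are buyers $1,\dots,n$ and a set of items $S=\{1,\dots,m\}$. Given a valuation $v$ on the subsets of $S$ and a cost vector $c\in\mathbb R^S$, a bundle $A\subseteq S$ is *optimal at $c$* if it maximizes $v(A)-c(A)$, where $c(A)=\sum_{j\in A}c_j$. The valuation satisfies *gross substitutes* if, whenever $c\le c'$ and $A$ is optimal at $c$, some bundle optimal at $c'$ contains $\{j\in A:c_j=c'_j\}$.

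In the QITU model of Balkanski, En and Faenza [3], each buyer $i$ has a gross substitutes valuation $v_i$. For each item $j$ she also has a continuous, strictly increasing, piecewise linear function $q_{ij}:\mathbb R\to\mathbb R$ with $q_{ij}(0)=0$. Her utility for a bundle $A$ at prices $p$ is

$$u_i(A,p)=v_i(A)-\sum_{j\in A}q_{ij}(p_j).$$

A *competitive equilibrium* consists of prices $p\ge0$ and disjoint bundles $A_1,\dots,A_n$ such that each $A_i$ maximizes $u_i(\cdot,p)$ and every unassigned item has price $0$.

The valuations are given by value oracles. Each $q_{ij}$ is given by its breakpoints, slopes and intercepts, and $K$ is the total number of linear pieces. As usual in the bit model, the data are rational. Let $L\ge1$ be an integer such that all values, breakpoints, slopes and intercepts have numerator and denominator at most $2^L$ in absolute value. Polynomial time means time polynomial in $n,m,K,L$.

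**Theorem 1.** *In the QITU model, a competitive equilibrium exists and can be computed in polynomial time.*

This is the main theorem of [3]. We also recover its buyer-optimal refinement.

**Theorem 2.** *One can compute in polynomial time a competitive equilibrium whose prices are coordinatewise at most those of every competitive equilibrium.*

### Previous work

Kelso and Crawford [9] introduced gross substitutes and the auction we use, building on Crawford and Knoer [4]. With price increment $\varepsilon$, the usual bound on its number of steps is proportional to $1/\varepsilon$. Fleiner, Jagadeesan, Jankó and Teytelboym [6] proved that equilibria exist in more general markets with frictions.

For unit-demand buyers with piecewise linear utilities, Alkan [1] and Dütting, Henzinger and Weber [5] gave exact algorithms that raise prices along carefully chosen directions. Arunachaleswaran, Barman and Rathi [2] gave an approximation scheme for the closely related rent division problem, with running time polynomial in $1/\varepsilon$.

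Two algorithms are known for the full model.

- Balkanski, En and Faenza [3] grow alternating trees in a marginal demand graph. Each price direction comes from weighted matroid intersection, followed by a linear program in the logarithms of the slopes and a repair of its solution. The analysis uses several characterizations of gross substitutes.
- Oki and Sato [11] give an ascending auction that also handles multi-unit supplies and reaches the lowest equilibrium. They compute each direction in strongly polynomial time, using polymatroid optimization and discrete convex duality. Their convergence theorem gives finitely many iterations rather than a polynomial bound.

### What is new

Our proof computes no price directions and uses no matroids or augmenting paths. The new ingredients are a comparison between Kelso–Crawford auctions on two different grids (Lemma 3) and the bisection algorithm it justifies (Proposition 4). Together they reduce the auction's dependence on $1/\varepsilon$ to $\log^2(1/\varepsilon)$. This part works for arbitrary increasing $q_{ij}$, given a price at which nothing is demanded. Piecewise linearity is needed only to pass to exact prices.

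Sections 2–5 contain the whole proof of Theorem 1. The only outside results used are standard facts about linear programming, including its polynomial-time solvability [10, 13]. Section 6 proves Theorem 2.

Our algorithm is polynomial but not strongly polynomial. The proof in [3] states an operation count that does not involve $L$, and we do not reproduce that count. It rests on a progress claim that fails in a two-item market, as Section 7 shows. Our proof does not depend on that claim.

## 2. One buyer

Fix a gross substitutes valuation $v$. To break ties, put $w_j=2^j$ and let $D(c)$ be the optimal bundle at $c$ of least $w$-weight. Then $D(c)$ is the only optimal bundle at $c+\eta w$ for all small $\eta>0$. Call two distinct bundles *neighbors* if each has at most one item that the other lacks.

The following facts are classical. Parts (a) and (b) combine substitutability with the law of aggregate demand [8], and (c) is the single improvement property [7]. We include proofs.

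**Lemma 1.**

*(a) If the cost of one item $j$ rises, then either $D$ is unchanged, or it loses $j$ and gains at most one other item, with no further change.*

*(b) If $c'\ge c$ on $X\subseteq S$ and $c'\le c$ off $X$, then $|D(c')\cap X|\le|D(c)\cap X|$.*

*(c) A bundle that is not optimal at $c$ has a neighbor that is strictly better at $c$.*

*Proof.* (a) Suppose $D$ changes from $A$ to $A'\ne A$. After adding $\eta w$ to both cost vectors, we may assume that each is the only optimal bundle at its vector. Raising $c_j$ reversed their order, so $j\in A\setminus A'$.

Changing $c_j$ does not affect comparisons among bundles containing $j$, or among bundles avoiding $j$. Hence, at some intermediate value of $c_j$, the optimal bundles are exactly $A$ and $A'$. Suppose one of them had two items $g,h$ that the other lacks. Raising the cost of $g$ would leave the other as the only optimal bundle. That bundle lacks $h$, contradicting gross substitutes. So $A$ and $A'$ are neighbors.

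(b) By (a), raising a cost inside $X$ cannot increase $|D\cap X|$. Raising a cost outside $X$ cannot decrease it, so lowering such a cost cannot increase it. Pass from $c$ to $c'$ one coordinate at a time.

(c) Let $A$ be the bundle, and let $c^t$ be $c$ lowered by $t$ on $A$ and raised by $t$ off $A$. Then $D(c^t)=A$ for large $t$, while $D(c^s)\ne A$ for small $s>0$. Pass from $c^t$ to $c^s$ one coordinate at a time, and stop at the first vector $\tilde c$ with $D(\tilde c)\ne A$. By (a), $D(\tilde c)$ is a neighbor of $A$. It is at least as good as $A$ at $\tilde c$. Since $\tilde c<c$ on $A$ and $\tilde c>c$ off $A$, it is strictly better at $c$. ∎

By (a), we can update $D$ with $O(m)$ value queries when one cost rises. Marginal values are at most $2^{L+1}$ in absolute value, so $D=S$ when all costs equal $-2^{L+2}$. From there, $m$ updates give $D(0)$.

## 3. The auction on a grid

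Put $U=2^{2L+2}$. All slopes lie in $[2^{-L},2^L]$, so $q_{ij}(U)\ge2^{L+2}$. Hence no buyer wants an item at price $U$.

Give each item $j$ a *grid*, meaning a finite set $G_j\subseteq[0,U]$ that contains $0$ and $U$. Its *cells* are $\{0\}$ and the intervals $(a,b]$ between consecutive grid points.

The auction quotes each buyer $i$ a personal price $x_{ij}$ for each item $j$. She *demands* the bundle $D_i(x)$, defined as $D(c)$ for the valuation $v_i$ and the costs $c_j=q_{ij}(x_{ij})$.

The vector $x_j=(x_{1j},\dots,x_{nj})$ of quotes for item $j$ climbs a ladder. The bottom rung is $(0,\dots,0)$ and belongs to the cell $\{0\}$. Then each cell $(a,b]$, in increasing order, contributes the $n$ rungs

$$(b,a,\dots,a),\quad(b,b,a,\dots,a),\quad\dots,\quad(b,\dots,b).$$

Thus each step up raises exactly one buyer's quote. If $x_j$ is not the bottom rung, write $x_j^-$ for the rung just below it.

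> **Auction.** Start every item on its bottom rung. While some item is demanded by at least two buyers, move one such item up one rung.

Nobody demands an item on its top rung, so the auction is well defined and terminates. The final demands are disjoint. The *final cell* of an item is the cell to which its final rung belongs. Moreover,

$$\text{an item that has moved is demanded at all later times.}\tag{1}$$

Indeed, a move of $j$ changes only one buyer's quote, so another buyer still demands $j$. By Lemma 1(a), moves of other items never cause $j$ to be dropped.

The next lemma is a version of the familiar "last proposal" argument for deferred acceptance (see [12]).

**Lemma 2.** *Let $x$ be the final quotes, and let $X$ be a nonempty set of items that have all moved. There are quotes $y\le x$ such that $y_j\ge x_j^-$ for all $j\in X$ and*

$$\sum_i|D_i(y)\cap X|>|X|.$$

*Proof.* Let $y$ be the quotes just before the last move of an item in $X$. That item is one rung below its final position and is demanded at least twice. Every other item of $X$ is already on its final rung, and is demanded by (1). ∎

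**Lemma 3.** *Run the auction twice, with possibly different grids, and let $C_j$ and $C'_j$ be the final cells of item $j$. If for every $j$ these two cells are equal or disjoint, then for every $j$ they are equal.*

*Proof.* Let $x$ and $x'$ be the final quotes, and let $X=\{j:x_j\not\le x'_j\}$. Every item $j\in X$ has moved in the first run, and we claim that $x_j^-\ge x'_j$.

If $C_j=C'_j$, then $x_j$ is a later rung of this cell than $x'_j$, and the claim follows. If the cells are disjoint, then $C_j=(a,b]$ must lie above $C'_j$, so $x_j^-\ge(a,\dots,a)\ge x'_j$.

Suppose $X\ne\emptyset$, and take $y$ from Lemma 2. Then $y_j\ge x'_j$ for $j\in X$, and $y_j\le x_j\le x'_j$ for $j\notin X$. Since the $q_{ij}$ are increasing, Lemma 1(b) applies to each buyer and gives

$$|X|<\sum_i|D_i(y)\cap X|\le\sum_i|D_i(x')\cap X|\le|X|.$$

The last inequality holds because the final demands are disjoint. This contradiction shows that $x\le x'$, and by symmetry $x=x'$. Finally, $x_{1j}$ lies in both $C_j$ and $C'_j$, so these cells are equal. ∎

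## 4. Bisection

Fix an integer $k\ge1$ and put $\varepsilon=U/2^k$.

> **Bisection.** Start with $G_j=\{0,U\}$ for every item. Repeat the following round.
>
> 1. Run the auction from the beginning on the current grids.
> 2. If every final cell has length at most $\varepsilon$, stop.
> 3. For each item $j$ whose final cell is longer than $\varepsilon$, add the midpoint of that cell to $G_j$.

Grid points are never discarded, and the final cells of an item in successive rounds need not be nested.

**Proposition 4.** *Bisection stops within $mk+1$ rounds and makes at most $nm(mk+1)^2$ moves in total.*

*Proof.* For the analysis only, fix one run of the auction in which every item has the full grid $\{0,\varepsilon,2\varepsilon,\dots,U\}$. Let $C_j^*$ be its final cells. Each grid $G_j$ built by Bisection is a subset of the full grid. So exactly one cell of $G_j$ contains $C_j^*$, and the others are disjoint from $C_j^*$. Call the cell containing $C_j^*$ the *correct cell* of $j$.

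Consider a round that does not stop, with final cells $C_j$. One of them is longer than $\varepsilon$, so it is not true that $C_j=C_j^*$ for all $j$. By Lemma 3, there is an item $h$ for which $C_h$ and $C_h^*$ are neither equal nor disjoint. Then $C_h$ is the correct cell of $h$ and is longer than $\varepsilon$. This round therefore halves the correct cell of $h$.

The correct cell of each item can be halved at most $k$ times, so at most $mk$ rounds do not stop. Each grid thus has at most $mk+1$ cells besides $\{0\}$, and each round makes at most $nm(mk+1)$ moves. ∎

The algorithm does not need to identify $h$, because it bisects the final cells of all items at once.

Let $x$ and $C_j$ be the final quotes and cells of the last round. Put $A_i=D_i(x)$ and $\hat p_j=\max C_j$. The bundles $A_i$ are disjoint, and the stopping rule and (1) give

$$\hat p_j-\varepsilon\le x_{ij}\le\hat p_j\ \text{ for all }i,j,\qquad \hat p_j=0\ \text{ for every unassigned }j.\tag{2}$$

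## 5. Exact prices

We use the standard fact that a nearly feasible integer system is feasible.

**Lemma 5.** *Let $Mp\le b$ be a system in $m$ variables with integer data, where the entries of $M$ have absolute value at most $H$, with $H\ge1$. If some real vector violates each inequality by less than $1/((m+1)!\,H^m)$, then the system has a solution.*

*Proof.* Otherwise Farkas' lemma gives $z\ge0$ with $z^\top M=0$ and $z^\top b<0$. We may take $z$ on an extreme ray of the cone $\{z\ge0:z^\top M=0\}$. Then $z$ has at most $m+1$ nonzero entries. By Cramer's rule, we may scale it so that these are integers at most $m!\,H^m$. Now every $p$ satisfies $z^\top(Mp-b)=-z^\top b\ge1$, so it violates some inequality by at least $1/((m+1)!\,H^m)$. ∎

**Proof of Theorem 1.** Put $H=2^{6L}$, and take the least $k$ for which

$$2^LH\varepsilon<\frac1{(m+1)!\,H^m}.$$

Then $k=O(m(L+\log m))$. Run Bisection to obtain the bundles $A_i$ and the vector $\hat p$.

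For each item $j$, cut $[0,U]$ at the breakpoints of $q_{1j},\dots,q_{nj}$, and let $I_j$ be a closed piece containing $\hat p_j$. Every utility is an affine function of $p$ on $\prod_jI_j$. So the following is a system of $O(nm^2)$ linear inequalities in $p$:

$$
\begin{aligned}
&p_j\in I_j&&\text{for every item }j,\\
&p_j\le0&&\text{for every unassigned item }j,\\
&u_i(T,p)\le u_i(A_i,p)&&\text{for every buyer }i\text{ and neighbor }T\text{ of }A_i.
\end{aligned}\tag{P}
$$

By Lemma 1(c), any solution of (P), together with the bundles $A_i$, is a competitive equilibrium. We show that a solution exists.

By (2), $\hat p$ satisfies the first two lines. It violates each inequality in the third line by at most $2^L\varepsilon$. Indeed, $A_i$ is optimal at the quotes $x$, passing from $x$ to $\hat p$ raises each cost by between $0$ and $2^L\varepsilon$, and $|A_i\setminus T|\le1$.

Each inequality involves at most six input numbers: two values, two slopes and two intercepts. Multiply it by the product of their denominators, which is at most $H$. This gives an integer system in which the coefficients of the variables are at most $H$ in absolute value. The vector $\hat p$ violates each of its inequalities by at most $2^LH\varepsilon$. By Lemma 5, (P) has a solution, and linear programming finds one in polynomial time.

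By Proposition 4, Bisection makes $O(nm^3k^2)$ moves, each using $O(m)$ value queries. All quotes are multiples of $U/2^k$ in $[0,U]$, so all numbers have polynomial length. The whole algorithm therefore runs in polynomial time. ∎

For Theorem 1 the bound $L$ need not be supplied. Try $L=1,2,4,\dots$, cut off each attempt at its time bound, and accept the first output that is an equilibrium. Lemma 1(c) lets us check this in polynomial time.

## 6. The lowest equilibrium

This section is not needed for Theorem 1. We show that, for a larger $k$, minimizing $\sum_jp_j$ over (P) gives the lowest equilibrium prices. We first need a variant of Lemma 1(b).

**Lemma 6.** *For a gross substitutes valuation, let $A$ be optimal at $c$. Let $\lambda\ge0$, and suppose that $d_j>\lambda$ for $j\in X$ and $d_j\le\lambda$ for $j\notin X$. Then $|D(c+d)\cap X|\le|A\cap X|$.*

*Proof.* After adding $\eta w$ to $d$ and increasing $\lambda$ slightly, we may assume that only one bundle is optimal at $c+d$. Let $t$ grow from $0$ to $1$, and maintain a bundle $T$ optimal at $c+td$, starting with $A$.

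Suppose $T$ ceases to be optimal just after time $t<1$. By Lemma 1(c), some fixed neighbor $T'$ is strictly better at times arbitrarily close to $t$ from above. Then $T'$ is optimal at time $t$ and $d(T')<d(T)$. Switch to $T'$.

There are finitely many switches, since $d(T)$ decreases. No switch increases $|T\cap X|$: such a switch would add an item of $X$ and drop either nothing or an item outside $X$, which increases $d(T)$. At $t=1$ we have $T=D(c+d)$. ∎

**Lemma 7.** *Let $R=2^{2L}+1$. For every $k$, every equilibrium price vector $p$ satisfies $\hat p_j\le p_j+R^m\varepsilon$ for all $j$.*

*Proof.* Put $\Delta_j=\hat p_j-p_j$, and suppose some $\Delta_j$ exceeds $R^m\varepsilon$. Then one of the $m$ intervals $(R^s\varepsilon,R^{s+1}\varepsilon]$, $0\le s<m$, contains none of the numbers $\Delta_j$. So there are $\theta\ge\varepsilon$ and a nonempty set $X$ with $\Delta_j>R\theta$ on $X$ and $\Delta_j\le\theta$ off $X$.

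The items of $X$ have $\hat p_j>0$, so they moved in the last round. Take $y$ from Lemma 2 for that round. For every buyer $i$,

$$y_{ij}\ge\hat p_j-\varepsilon>p_j+2^{2L}\theta\quad(j\in X),\qquad y_{ij}\le\hat p_j\le p_j+\theta\quad(j\notin X).$$

Hence $d_j=q_{ij}(y_{ij})-q_{ij}(p_j)$ exceeds $2^L\theta$ on $X$ and is at most $2^L\theta$ off $X$. By Lemma 6, $D_i(y)$ has no more items of $X$ than buyer $i$'s equilibrium bundle at $p$. The equilibrium bundles are disjoint, so $\sum_i|D_i(y)\cap X|\le|X|$. This contradicts Lemma 2. ∎

**Proof of Theorem 2.** Put $H_1=m!\,H^m$, and take the least $k$ for which

$$H_1R^m\varepsilon<\frac1{(m+1)!\,H_1^m}.$$

Then $k=O(m^2(L+\log m))$. Run Bisection and form (P), which is feasible as before. Let $p^\circ$ minimize $\sum_jp_j$ over (P). All of this takes polynomial time.

Written as $\alpha^\top p\le\beta$, each inequality of (P) has at most one negative coefficient. The solutions are therefore closed under coordinatewise minimum, so $p^\circ$ is the least solution.

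Every equilibrium price vector lies in $[0,U]^S$. It thus satisfies a system of the form (P), with its own bundles and intervals, and is a convex combination of the vertices of that polytope. It suffices to show that $p^\circ\le p'$ for each such vertex $p'$.

The vertex $p'$ is an equilibrium price vector. By Cramer's rule, its coordinates have denominators at most $H_1$. Add the inequalities $p_j\le p'_j$ to our system (P), and clear denominators. The coefficients of the variables are at most $H_1$ in absolute value. By Lemma 7 and the estimate in Section 5, $\hat p$ violates each inequality by at most $H_1R^m\varepsilon$. Lemma 5 gives a solution $p$ of (P) with $p\le p'$. Hence $p^\circ\le p\le p'$. ∎

## 7. A remark on the operation count in [3]

The count $O((K+m)n^6m^6)$ in [3] uses the lemma on FindPriceIncrease in Section 4.3 of that paper. The lemma asserts that every price increase either reaches a breakpoint of some $q_{ij}$ or adds an item to the alternating tree. However, an increase can also end because a buyer becomes indifferent between two items that are already in the tree.

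Take two items $a,b$ and three unit-demand buyers with values $(10,9)$, $(0,10)$ and $(10,10)$. Let $q_{1a}(t)=2t$, and let all other $q_{ij}$ be the identity. Process one unit-demand copy of each buyer, in order.

At zero prices, buyer 1 takes $a$ and buyer 2 takes $b$. The tree rooted at buyer 3 contains both items, and preserving it forces their prices to rise equally. The increase must end at prices $(1,1)$, where buyer 1 becomes indifferent between $a$ and $b$. No breakpoint has been reached, and no item has joined the tree.

This example does not show that the algorithm of [3] is slow, but the argument there does not count steps of this kind. Our proof of Theorem 1 avoids them altogether. We do not know whether a strongly polynomial algorithm exists.
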